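\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\cd}{\textsc{Cluster Deletion}}
\newcommand{\cp}{\textsc{Clique Partition}}
\newcommand{\msat}{\textsc{Monotone Sat}}
\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\edmonds}{\textsc{Greedy Edmonds}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\problem}[3]{\par\medskip\noindent
\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{%
#1:\\ \emph{Input:} #2\\ \emph{Output:} #3}}\par\medskip}

\title{Short proofs for cluster deletion in permutation graphs,\\
graphs with bounded clique number, and cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
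In \cd{}, one must remove as few edges as possible from a graph so that
every component becomes complete. Galesi, Huynh, Patey and Ranjbar proved
that this problem is NP-complete on permutation graphs, starting from a
hardness theorem of Jansen for the same class. We give a short,
self-contained reduction from satisfiability. The permutation is read off
from the literal--clause incidence matrix of the formula.

We also give brief proofs of their two main algorithmic theorems. A
charging argument yields the approximation ratio of their algorithm
\edmonds{}, and a first-fit coloring certifies that, on cographs, the
greedy clique partition is optimal even among fractional clique partitions.
\end{abstract}

\section{Introduction}

When the edges of a graph record which objects are similar, it is natural
to ask for clusters in which every two objects are similar, while cutting
as few edges as possible. This leads to the following problem.

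\problem{\cd}{A graph $G$.}{A smallest set $F\subseteq E(G)$ such that
every component of $G-F$ is complete.}

\noindent Counting the edges that survive gives its maximization form.

\problem{\cp}{A graph $G$.}{A partition $\X$ of $V(G)$ into cliques for
which the set $E(\X)$ of edges inside the parts is as large as possible.}

\noindent The two problems have the same optimal partitions. Their
decision versions lie in $\mathsf{NP}$, and replacing the threshold $T$ by
$|E(G)|-T$ turns each into the other.

\medskip
\noindent\textbf{Previous work.}
\cd{} is NP-hard in general~\cite{SST} and on chordal graphs~\cite{BDV},
and Cao and Xu~\cite{CX} recently showed that it is at least as hard to
approximate as vertex cover. Polynomial-time algorithms are known for
cographs~\cite{GHN} and interval graphs~\cite{KP}.

Konstantinidis and Papadopoulos~\cite{KP} asked about permutation graphs,
and Galesi, Huynh, Patey and Ranjbar~\cite{GHPR} proved that this case is
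NP-complete. They reduce from \textsc{Optimum Cost Chromatic Partition} on
permutation graphs, which is NP-hard by a theorem of
Jansen~\cite{J97,J00}. They also need the costs to be polynomially bounded,
which they extract from Jansen's proof. Thus the known argument consists of
two reductions, and it is Jansen's that encodes a hard problem in a
permutation.

On the algorithmic side, Dessmark et al.~\cite{DJLLP} showed that
\greedy{}, which removes a maximum clique until no vertex is left, is a
$2$-approximation for both problems. Gao, Hare and Nastos~\cite{GHN} showed
that it is optimal on cographs. The variant \edmonds{} of~\cite{GHPR}
removes maximum cliques only while a triangle remains, and then partitions
the rest into a maximum matching and singletons.

\medskip
\noindent\textbf{Our contributions.}
The theorems below are known, and our contribution is to simplify their
proofs. Our main goal is the hardness theorem.

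\begin{thm}[\cite{GHPR}]\label{thm:hard}
The decision versions of \cd{} and \cp{} are NP-complete for permutation
graphs.
\end{thm}

The only result our proof assumes is the NP-completeness of
satisfiability~\cite{Cook}. We draw the incidence matrix of a formula in
the plane, so that cliques become increasing sequences of points. Pairs of
terminals confine these sequences to the two rows of a variable or to the
column of a clause, and the formula is satisfiable exactly when the
sequences can cover all the points. We then replace the terminals by large
cliques, whose sizes force the two ends of each pair into the same part.

Some ingredients have precedents. Large cliques of twins steer the optimal
partition in~\cite{GHPR} and~\cite{CX} as well, and the fact that twins are
never separated is from~\cite{BDV}. In the complement graph, our covering
problem is a case of precoloring extension, which Jansen~\cite{J97} proved
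NP-complete on permutation graphs. We do not use that theorem, and we claim
no priority for the hardness of this intermediate problem.

We next turn to the approximation theorem of~\cite{GHPR}. Let $\omega(G)$
be the clique number of $G$, let $\omega'(G):=\binom{\omega(G)}{2}$, and
let $\opt$ be the optimal value of \cp{} on $G$.

\begin{thm}[\cite{GHPR}]\label{thm:approx}
Every output $\X$ of \edmonds{} on a graph $G$ satisfies
\[
  \opt\le\frac{2\omega'(G)}{\omega'(G)+1}\,|E(\X)|.
\]
\end{thm}

The proof in~\cite{GHPR} is an induction that rests on an extremal lemma
about vertex deletion and on a polynomial inequality in three variables. We
instead examine one optimal part at a time, as in the classical analysis of
greedy set cover~\cite{Ch79}. Cardinal and Dumeunier~\cite{CD} have already
treated \cp{} as a set cover problem. The additional observation here is
that the matching step pays for the last two vertices of each part.

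Finally, we consider cographs and the relaxation
\begin{equation}\label{lp}
  \max\Bigl\{\sum_K\binom{|K|}{2}x_K \;:\; x\ge0,\ \
  \sum_{K\ni v}x_K=1\text{ for all }v\in V(G)\Bigr\},\tag{LP}
\end{equation}
where $K$ ranges over the nonempty cliques of $G$.

\begin{thm}[\cite{GHN,GHPR}]\label{thm:cograph}
Let $\X$ be an output of \greedy{} on a cograph $G$. Then the incidence
vector of $\X$ is optimal for \eqref{lp}. In particular, $\X$ is an optimal
clique partition.
\end{thm}

In~\cite{GHPR} this is derived from the recursive structure of cographs,
fractional majorization and Karamata's inequality. We obtain a dual
solution directly from a first-fit coloring.

\section{Preliminaries}

Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. A \emph{clique
partition} is a partition of the vertex set into nonempty cliques. A
\emph{cograph} is a graph with no induced four-vertex path. A graph is a
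\emph{permutation graph} if its vertices have two linear orders such that
two vertices are adjacent exactly when the orders agree on them. Reversing
one order gives the usual definition by inversions.

Two vertices are \emph{twins} if they have the same closed neighborhood.

\begin{lem}[\cite{BDV}]\label{lem:twins}
An optimal clique partition does not separate twins.
\end{lem}

\begin{proof}
Suppose that twins $u\in X$ and $v\in X'$ lie in different parts, with
$|X|\ge|X'|$. Then $X\cup\{v\}$ is a clique, and moving $v$ to $X$ gains
$|X|$ edges while losing only $|X'|-1$.
\end{proof}

\section{Cluster deletion in permutation graphs}

In this section we prove Theorem~\ref{thm:hard} by a reduction from the
following problem.

\problem{\msat}{A CNF formula in which every clause is \emph{positive} (no
literal is negated) or \emph{negative} (every literal is negated).}{Whether
the formula is satisfiable.}

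\noindent This problem is well known to be NP-hard~\cite{Gold}. Indeed,
take any CNF formula and, for each variable $z$, replace $\neg z$
throughout by a new variable $z'$ and then add the clause
$\neg z\vee\neg z'$. The new formula is satisfiable if and only if the old
one is.

\subsection{The construction}

Let $\varphi$ be an instance with variables $z_1,\dots,z_n$ and clauses
$C_1,\dots,C_m$, where $m\ge1$, each clause is a nonempty set of literals,
and \emph{the positive clauses come first}. Put $L:=m+2n+1$. For points of
the plane, write
\[
  (x,y)\prec(x',y')\qquad\text{if}\qquad x<x'\ \text{ and }\ y\le y'.
\]
We define a graph $H$ by placing its vertices at points, possibly several
at one point, and joining $u$ and $v$ when $u\prec v$ or $v\prec u$. The
vertices are as follows (see Figure~\ref{fig}).
\begin{itemize}
\item For each literal of each clause $C_j$, there is an \emph{occurrence}.
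It is placed at $(j,2i)$ if the literal is $z_i$, and at $(j,2i-1)$ if it
is $\neg z_i$.
\item Each variable $z_i$ has one \emph{terminal pair}, consisting of a
\emph{source} at $(1-2i,\,2i-1)$ and a \emph{sink} at $(L-2i,\,2i)$.
\item Each clause $C_j$ has $|C_j|-1$ terminal pairs, each consisting of a
source at $(j-1,\,1-j)$ and a sink at $(j+1,\,L-j-1)$.
\end{itemize}
Let $N$ be the number of occurrences, and list the terminal pairs as
$(s_1,t_1),\dots,(s_k,t_k)$, with the source first. Note that
$s_c\prec t_c$ for all $c\in[k]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,
  term/.style={rectangle,draw,fill=white,inner sep=2.4pt}]
\draw[gray!40] (0.6,0.6) grid (3.4,6.4);
\draw[dashed] (-3,3)--(2,-2);
\draw[dashed] (2,8)--(9,1);
\node[above] at (-3,3) {\small $x+y=0$};
\node[right] at (5.2,5.4) {\small $x+y=L$};
\draw[thick] (-1,1)--(1,2)--(2,2)--(8,2);
\draw[thick] (1,-1)--(2,6)--(3,7);
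\foreach \a/\b in {1/2,1/4,2/2,2/6,3/1,3/3,3/5}
  {\fill (\a,\b) circle (4.5pt);}
\node[term,label=left:{\small $z_1$}] at (-1,1) {};
\node[term,label=right:{\small $z_1$}] at (8,2) {};
\node[term,label=left:{\small $C_2$}] at (1,-1) {};
\node[term,label=right:{\small $C_2$}] at (3,7) {};
\end{tikzpicture}
\caption{The occurrences (dots) of
$(z_1\vee z_2)\wedge(z_1\vee z_3)\wedge(\neg z_1\vee\neg z_2\vee\neg z_3)$.
Only the terminal pairs of $z_1$ and $C_2$ are shown (squares), each with a
clique containing it, drawn as a path.}
\label{fig}
\end{figure}

\begin{fact}\label{fact}
The graph $H$ has the following properties.
\begin{enumerate}
\item[(a)] The sources form a stable set, and so do the sinks.
\item[(b)] The occurrences adjacent to both terminals of a pair are those
of $z_i$ and $\neg z_i$ if the pair belongs to $z_i$, and those in $C_j$ if
the pair belongs to $C_j$.
\item[(c)] The occurrences in any one clause form a stable set.
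\item[(d)] The occurrences of any one literal form a clique, and no
occurrence of $z_i$ is adjacent to an occurrence of $\neg z_i$.
\end{enumerate}
\end{fact}

\begin{proof}
The sum $x+y$ increases strictly along $\prec$. It equals $0$ at sources
and $L$ at sinks, which gives~(a). At an occurrence $v=(x,y)$ we have
$1\le x\le m$ and $1\le y\le2n$, so $0<x+y<L$. Hence $v$ is adjacent to
both $s_c$ and $t_c$ if and only if $s_c\prec v\prec t_c$. For the pair of
$z_i$ this condition reduces to $2i-1\le y\le2i$, and for a pair of $C_j$
it reduces to $j-1<x<j+1$. This gives~(b).

Occurrences in one clause share their $x$-coordinate, which gives~(c).
Occurrences of one literal have the same $y$-coordinate and distinct
$x$-coordinates, so they form a clique. Since the positive clauses come
first, every occurrence of $z_i$ is strictly above and to the left of every
occurrence of $\neg z_i$. This gives~(d).
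\end{proof}

Call a clique partition of $H$ \emph{linked} if it has the form
$(X_1,\dots,X_k)$ with $s_c,t_c\in X_c$ for all $c$.

\begin{lem}\label{lem:sat}
The formula $\varphi$ is satisfiable if and only if $H$ has a linked clique
partition.
\end{lem}

\begin{proof}
Given a satisfying assignment, add to the pair of each variable all
occurrences of its true literal. At most $|C_j|-1$ occurrences in $C_j$ are
left, and we add them to distinct pairs of $C_j$. The resulting parts are
cliques by (b) and~(d).

Conversely, take a linked clique partition. By (b) and~(d), the part of
$z_i$ contains occurrences of at most one literal, which is $z_i$ or
$\neg z_i$. Choose an assignment making all these literals true. By (b)
and~(c), at most $|C_j|-1$ of the occurrences in $C_j$ lie in parts of
clauses. So one of them lies in the part of a variable, and $C_j$ is
satisfied.
\end{proof}

\subsection{Forcing the terminal pairs}

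Put
\[
  M:=5kN,\qquad w_c:=M^2+cM\quad(c\in[k]),\qquad
  W:=\sum_{c=1}^k\binom{2w_c}{2},\qquad T:=W+2M^2N.
\]
Let $G$ be obtained from $H$ by replacing each of $s_c$ and $t_c$ by a
clique of $w_c$ twins, for every $c\in[k]$. We call these $2k$ cliques
\emph{blocks}. The term $cM$ penalizes a part whose source and sink do not
match. The term $M^2$ makes an occurrence worth almost the same whichever
pair it joins.

\begin{lem}\label{lem:weights}
The graph $H$ has a linked clique partition if and only if $G$ has a clique
partition with at least $T$ edges.
\end{lem}

\begin{proof}
In a linked clique partition of $H$, replace each terminal by its block.
The parts then contain $W$ edges between block vertices, and every
occurrence shares its part with at least $2M^2$ block vertices. This gives
at least $T$ edges.

Conversely, let $\X$ be an optimal clique partition of $G$, and suppose
that $|E(\X)|\ge T$. No block is split, by Lemma~\ref{lem:twins}. By
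Fact~\ref{fact}(a), each part $X$ contains at most one source block and at
most one sink block. Let $a_X$ and $b_X$ be their sizes, with value $0$ for
a missing block. Summing the identity
\[
  \binom{a+b}{2}=\frac12\binom{2a}{2}+\frac12\binom{2b}{2}-\frac12(a-b)^2
\]
over the parts shows that exactly $W-\frac12\sum_X(a_X-b_X)^2$ edges of
$E(\X)$ join two block vertices. Let $q$ be the number of occurrences in
parts with no block. Each other occurrence shares its part with at most
$2M^2+2kM$ block vertices, and at most $N^2/2$ edges join two occurrences.
Therefore
\[
  W+2M^2N\le|E(\X)|\le
  W-\frac12\sum_X(a_X-b_X)^2+(2M^2+2kM)(N-q)+\frac{N^2}{2}.
\]
Rearranging, and using $N\le kN=M/5$, we get
\[
  \sum_X(a_X-b_X)^2+4M^2q\;\le\;4kMN+N^2\;\le\;
  \Bigl(\frac45+\frac1{25}\Bigr)M^2\;<\;M^2.
\]
Each $a_X-b_X$ is a multiple of $M$, so $a_X=b_X$ for every $X$, and $q=0$.
Thus every part contains a source block and a sink block of equal size.
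Since the $w_c$ are distinct, these blocks come from the same pair.
Contracting the blocks gives a linked clique partition of $H$.
\end{proof}

\subsection{The permutation}

\begin{lem}\label{lem:perm}
The graph $G$ is a permutation graph.
\end{lem}

\begin{proof}
Let $<_1$ order $V(H)$ by increasing $y$, then by increasing $x$, and
arbitrarily among vertices at the same point. Let $<_2$ order $V(H)$ by
increasing $x$, with ties broken opposite to $<_1$. The two orders disagree
on vertices with the same $x$-coordinate. If $x<x'$, they agree on $(x,y)$
and $(x',y')$ exactly when $y\le y'$. Hence they represent $H$. To
represent $G$, replace each terminal by its block, listed in the same way
in both orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We have $k\le n+N$ and $|V(G)|\le N+4kM^2$. So $G$, its two orders and $T$
can be computed from $\varphi$ in polynomial time. By Lemmas~\ref{lem:sat}
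and~\ref{lem:weights}, $\varphi$ is satisfiable if and only if $G$ has a
clique partition with at least $T$ edges, that is, if and only if \cd{} on
$G$ has a solution of size at most $|E(G)|-T$. By Lemma~\ref{lem:perm},
both problems are NP-hard on permutation graphs, and both lie in
$\mathsf{NP}$.
\end{proof}

\section{The approximation algorithm}

In this section we derive Theorem~\ref{thm:approx} from a slightly more
precise bound.

\begin{lem}\label{lem:charge}
Let $\X$ be an output of \edmonds{} on $G$, and let $\Y$ be a clique
partition of $G$ with exactly $r$ parts of size at least two. Then
$2|E(\X)|\ge|E(\Y)|+r$.
\end{lem}

\begin{proof}
Let $R$ be the set of vertices left when the matching step begins, and let
$\nu$ be the size of a maximum matching of the triangle-free graph $G[R]$.
If $v\notin R$ is removed in the clique $X$, put $d(v):=|X|-1\ge2$. If
$v\in R$, put $d(v):=1$ when its part of $\Y$ contains another vertex of
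$R$, and $d(v):=0$ otherwise. Each part of $\Y$ has at most two vertices in
$R$, so the vertices with $d(v)=1$ are the ends of a matching of $G[R]$.
Hence
\[
  \sum_{v\in V(G)}d(v)\le\sum_{v\notin R}d(v)+2\nu=2|E(\X)|.
\]

Now take a part of $\Y$ of size $s\ge2$. List it as $v_1,\dots,v_s$ in
reverse order of removal, with the vertices in $R$ first and ties broken
arbitrarily. For $i\ge3$ we have $v_i\notin R$, and the clique
$\{v_1,\dots,v_i\}$ was available in the step that removed $v_i$. Thus
$d(v_i)\ge i-1$. Also $d(v_1)+d(v_2)\ge2$, since either $v_2\notin R$ or
both $v_1$ and $v_2$ lie in $R$. Consequently,
\[
  \sum_{i=1}^s d(v_i)\ge2+\sum_{i=3}^s(i-1)=\binom{s}{2}+1.
\]
Summing over the $r$ such parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Lemma~\ref{lem:charge} to an optimal $\Y$, and write
$\omega'=\omega'(G)$. Each part has at most $\omega'$ edges, so
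$\opt\le r\omega'$. Therefore
$2\omega'|E(\X)|\ge\omega'\opt+r\omega'\ge(\omega'+1)\opt$.
\end{proof}

\section{Cluster deletion in cographs}

A \emph{first-fit coloring} processes the vertices in some order and gives
each the least nonnegative integer not yet used on its neighbors. The next
lemma is classical~\cite{CS}. We include a proof, following an idea of
Chv\'atal~\cite{Ch84}.

\begin{lem}\label{lem:firstfit}
A first-fit coloring of a cograph $G$ uses only colors less than
$\omega(G)$.
\end{lem}

\begin{proof}
It suffices to show that a nonempty clique $K$ whose colors all exceed
$j\ge0$ can be extended by a vertex of color $j$, since a vertex of color
$c$ then lies in a clique of size $c+1$. Every vertex of $K$ has a neighbor
of color $j$. Choose $u$ of color $j$ with the most neighbors in $K$, and
suppose that $u$ is not adjacent to some $b\in K$. Let $u'$ be a neighbor
of $b$ of color $j$. By the choice of $u$, some $a\in K$ is adjacent to $u$
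but not to $u'$. Then $u,a,b,u'$ is an induced path, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
Let \greedy{} choose $X_1,\dots,X_p$ in this order, and let $y$ be a
first-fit coloring that processes these sets in the order $X_p,\dots,X_1$.
It restricts to a first-fit coloring of the cograph
$G[X_i\cup\dots\cup X_p]$, whose clique number is $|X_i|$. By
Lemma~\ref{lem:firstfit}, the clique $X_i$ receives exactly the colors
$0,\dots,|X_i|-1$. Hence $\sum_v y(v)=|E(\X)|$. The colors on any clique
$K$ are distinct, so they sum to at least $\binom{|K|}{2}$. Thus every
feasible solution $x$ of \eqref{lp} satisfies
\[
  \sum_K\binom{|K|}{2}x_K\le\sum_K x_K\sum_{v\in K}y(v)
  =\sum_{v\in V(G)}y(v)=|E(\X)|.
\]
The incidence vector of every clique partition is feasible, and that of
$\X$ attains this bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDV} F.~Bonomo, G.~Dur\'an and M.~Valencia-Pabon, Complexity of
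the cluster deletion problem on subclasses of chordal graphs,
\emph{Theoret. Comput. Sci.} 600 (2015), 59--69.

\bibitem{CX} Y.~Cao and Y.~Xu, Cluster Deletion is as hard to approximate
as Vertex Cover, arXiv:2608.04883, 2026.

\bibitem{CD} J.~Cardinal and C.~Dumeunier, Set covering problems with
general objective functions, arXiv:0802.2184, 2008.

\bibitem{CS} C.~A. Christen and S.~M. Selkow, Some perfect coloring
properties of graphs, \emph{J. Combin. Theory Ser. B} 27 (1979), 49--59.

\bibitem{Ch79} V.~Chv\'atal, A greedy heuristic for the set-covering
problem, \emph{Math. Oper. Res.} 4 (1979), 233--235.

\bibitem{Ch84} V.~Chv\'atal, Perfectly ordered graphs, \emph{Ann. Discrete
Math.} 21 (1984), 63--65.

\bibitem{Cook} S.~A. Cook, The complexity of theorem-proving procedures,
\emph{Proc. 3rd STOC}, 1971, 151--158.

\bibitem{DJLLP} A.~Dessmark, J.~Jansson, A.~Lingas, E.-M. Lundell and
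M.~Persson, On the approximability of maximum and minimum edge clique
partition problems, \emph{Internat. J. Found. Comput. Sci.} 18 (2007),
217--226.

\bibitem{GHPR} N.~Galesi, T.~Huynh, A.~Patey and F.~Ranjbar, Cluster
deletion in cographs, permutation graphs, and graphs with bounded clique
number, arXiv:2505.00922.

\bibitem{GHN} Y.~Gao, D.~R. Hare and J.~Nastos, The cluster deletion
problem for cographs, \emph{Discrete Math.} 313 (2013), 2763--2771.

\bibitem{Gold} E.~M. Gold, Complexity of automaton identification from
given data, \emph{Inform. and Control} 37 (1978), 302--320.

\bibitem{J97} K.~Jansen, The optimum cost chromatic partition problem,
\emph{Proc. CIAC 1997}, Lecture Notes in Comput. Sci. 1203, Springer, 1997.

\bibitem{J00} K.~Jansen, Approximation results for the optimum cost
chromatic partition problem, \emph{J. Algorithms} 34 (2000), 54--89.

\bibitem{KP} A.~L. Konstantinidis and C.~Papadopoulos, Cluster deletion on
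interval graphs and split related graphs, \emph{Algorithmica} 83 (2021),
2018--2046.

\bibitem{SST} R.~Shamir, R.~Sharan and D.~Tsur, Cluster graph modification
problems, \emph{Discrete Appl. Math.} 144 (2004), 173--182.

\end{thebibliography}
\end{document}
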